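\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\hc}{\widehat{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hp}{\mathbb H^{+}}
\newcommand{\I}{\mathcal I}
\newcommand{\Sp}{\mathcal S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Staircase domains and the Hausdorff dimension of escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aspenberg and Cui proved that every number in $[0,2]$ is the Hausdorff dimension of the escaping set of a meromorphic function with finitely many singular values. We give a short proof which uses only classical function theory. The functions are obtained by transplanting a Weierstra{\ss} $\wp$-function from a staircase domain to a half-plane and reflecting. The one estimate needed for the conformal map comes from the maximum principle.
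\end{abstract}

\section{Introduction and main results}\label{intro}

Let $f:\C\to\hc$ be transcendental and meromorphic. Its \emph{escaping set} is
$$\I(f)=\{\,z\in\C:\ f^n(z)\in\C\text{ for all $n$, and } f^n(z)\to\infty\,\}.$$
We write $\sing(f^{-1})\subset\hc$ for the set of \emph{singular values} of $f$, that is, its critical and asymptotic values. The \emph{Speiser class} $\Sp$ consists of those $f$ for which this set is finite. Hausdorff dimension is denoted by $\dim$.

McMullen \cite{McM} showed that $\dim\I(f)=2$ for exponential maps. In the presence of poles the dimension can be much smaller. Bergweiler and Kotus \cite{BK} found that it takes all values in $[0,2]$ among functions whose finite singular values form a bounded set. Aspenberg and Cui \cite[Theorem 1.1]{AC1} then reached the same conclusion in the Speiser class. The aim of this paper is to give a simpler proof of their result.

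\begin{theorem}[Aspenberg, Cui]\label{main}
$$\{\,\dim\I(f):\ f\in\Sp\,\}=[0,2].$$
\end{theorem}

The proof in \cite{AC1} and its refinement to four singular values in \cite{AC2} rest on quasiconformal surgery. The work closest to ours is that of Bergweiler and Cui \cite{BC}, who avoid surgery and need only three singular values. They compose an elliptic function with $\arcsin$ and with an entire function which the MacLane--Vinberg method produces from a comb domain approximating a sector. They control the conformal map of the comb by a theorem of Warschawski, and find the order of the composition by a Phragm\'en--Lindel\"of argument and a theorem on the growth of composite functions. The upper bound for the dimension is then taken from \cite{BK}. The lower bound is taken from a formula of Mayer and Urba\'nski \cite{MU}, which in turn uses Bowen's formula for non-autonomous iterated function systems \cite{RU}. For the corresponding problem for entire functions, see the recent preprint \cite{FS}.

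From \cite{BC} we keep the idea of mapping a half-plane onto an approximate sector and reflecting. However, we apply it directly to a $\wp$-function with a rectangular lattice, which is real on the boundary of a staircase. No auxiliary entire function is then needed. Moreover, the staircase lies between two translates of one sector, so the maximum principle gives an estimate which is valid at \emph{every} pole. Both bounds for the dimension therefore come from a single lattice sum, and the order of growth plays no role. Finally, our poles are simple, and in this case the dimension formula has a one-page proof, which we include. None of the theorems mentioned above is assumed.

With a few more lines, the construction also gives the other two theorems in the introduction of \cite{AC1}. Here $f$ and $\tilde f$ are called \emph{quasiconformally equivalent} if $\Phi\circ f=\tilde f\circ\Psi$ for some quasiconformal homeomorphisms $\Phi,\Psi$ of $\C$.

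\begin{theorem}[Aspenberg, Cui]\label{double}
For $0\le d<2$ there is a function $f\in\Sp$ of order $d/(2-d)$, with only double poles and without asymptotic values, such that $\dim\I(f)=d$.
\end{theorem}

\begin{theorem}[Aspenberg, Cui]\label{equiv}
There is a quasiconformal equivalence class in $\Sp$ on which $\dim\I(f)$ takes uncountably many values.
\end{theorem}

The reduction to three singular values, due to \cite{BC}, is recovered in Remark \ref{three}.

\medskip
\noindent\emph{Structure of the article.} Section \ref{pre} lists the classical tools and proves the dimension formula. In Section \ref{con} we construct the functions and estimate the conformal map. The dimensions are computed in Section \ref{dims}. Section \ref{extra} is not needed for Theorem \ref{main}.

\section{Some preliminaries}\label{pre}

The upper half-plane is denoted by $\Hp$, and $D(a,r)$ is the open disk with centre $a$ and radius $r$. We write $A\asymp B$ if $A/B$ lies between two positive constants. Besides the Riemann mapping theorem, Carath\'eodory's theorem on Jordan domains and the reflection principle, we use the following standard facts; see \cite{Fal,GM,Nev,Pom}.

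\begin{itemize}
\item[(a)] If a disk contains no singular value of a meromorphic function $g$, then $g$ maps each component of its preimage conformally onto it. If $p$ is entire and non-constant, then each singular value of $g\circ p$ is a singular value of $g$ or the $g$-image of a finite singular value of $p$.

\item[(b)] Taking images or preimages under a non-constant meromorphic function does not increase Hausdorff dimension, as the function is locally bi-Lipschitz outside a countable set.

\item[(c)] (Koebe.) There is an absolute constant $C\ge1$ such that, for every univalent $G:D(0,2r)\to\C$, the image of $G$ contains $D(G(0),r|G'(0)|/2)$ and
$$C^{-1}|G'(0)|\,|u-v|\le|G(u)-G(v)|\le C|G'(0)|\,|u-v|\qquad(|u|,|v|\le r).$$

\item[(d)] (Maximum principle.) A bounded harmonic function in a Jordan domain is non-negative if it has non-negative limits at all but finitely many boundary points.

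\item[(e)] (Gradient estimate.) If $h$ is holomorphic in $D(w,R)$ and $|\im h|\le M$ there, then $|h'(w)|\le 2M/R$.
\end{itemize}

\medskip
\noindent\emph{The dimension formula.} The next statement is a special case of the theorem of Mayer and Urba\'nski \cite{MU}. The covering used for the upper bound is that of \cite{BK}. The idea of a non-autonomous Cantor set for the lower bound is from \cite{MU}, but we replace Bowen's formula by a direct mass distribution argument.

\begin{proposition}\label{formula}
Let $g\in\Sp$, and let $a\in\C$ be different from $g(0)$ and from the singular values of $g$. Then $f=1/(g-a)$ belongs to $\Sp$, and $\dim\I(f)$ is the infimum $\delta$ of those $t>0$ for which
\begin{equation}\label{series}
\sum_{g(z)=a}\bigl|z^2g'(z)\bigr|^{-t}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Clearly $f\in\Sp$. The map $z\mapsto1/z$ conjugates $f$ to $F(u)=g(1/u)-a$. It takes $\I(f)$ to the set $I$ of points whose $F$-orbit avoids $0$ and tends to $0$. So we must show that $\dim I=\delta$.

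Choose $r>0$ such that $D(a,2r)$ contains neither $g(0)$ nor a singular value of $g$. By (a) and Picard's theorem, the $a$-points of $g$ form an infinite sequence $z_j\to\infty$. The inverse branches of $F$ on $D(0,2r)$ are univalent maps $G_j:D(0,2r)\to\C\setminus\{0\}$ with disjoint images, where
$$G_j(0)=1/z_j,\qquad \lambda_j:=|G_j'(0)|=\bigl|z_j^2g'(z_j)\bigr|^{-1}.$$
Put $K=\overline{D(0,r)}$ and $K_j=G_j(K)$. Since $G_j$ omits $0$, (c) gives $r\lambda_j/2\le1/|z_j|$. Hence $\lambda_j\to0$ and, again by (c), the sets $K_j$ shrink to $0$. Fix $J$ such that $K_j\subset K$ and $C\lambda_j\le1/2$ for $j\ge J$.

\smallskip
\emph{Upper bound.} Let $t>\delta$, and increase $J$ so that $\sum_{j\ge J}(C\lambda_j)^t\le1/2$. An orbit in $I$ eventually stays in $F^{-1}(K)=\bigcup_jK_j$. It also eventually avoids $\bigcup_{j<J}K_j$, which is a compact set omitting $0$. So it enters
$$X=\bigcap_{n\ge1}\ \bigcup_{j_1,\dots,j_n\ge J}G_{j_1}\circ\dots\circ G_{j_n}(K).$$
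By (c), the $t$-th powers of the diameters of the sets in the $n$-th union have sum at most $(2r)^t2^{-n}$. Thus $\dim X\le t$, and $\dim I\le t$ by (b).

\smallskip
\emph{Lower bound.} Let $0<t<\delta$. For each $k\ge1$ we can choose a finite set $A_k$ of integers larger than $J+k$ with
$$Z_k:=\sum_{j\in A_k}(\lambda_j/C)^t\ge2 .$$
Give $j\in A_k$ the probability $(\lambda_j/C)^t/Z_k$, which is less than $1/2$. Let $\varepsilon_k>0$ be the least distance between two of the sets $K_j$, $j\in A_k$. Let $k(n)$ be the largest $k\le n$ with $\varepsilon_k^t\ge2^{-n}\varepsilon_1^t$. Then $k(n)\to\infty$. Denote by $\mu$ the product probability measure on $\prod_{n\ge1}A_{k(n)}$.

For a sequence $\omega$ in this product, the nested compact sets $G_{\omega_1}\circ\dots\circ G_{\omega_n}(K)$ have a single common point $u_\omega$. Since $F^{n-1}(u_\omega)\in K_{\omega_n}$ and $\omega_n\to\infty$, we have $u_\omega\in I$. Suppose that $\omega$ and $\omega'$ first differ in the $n$-th place, and let $Q$ be the cylinder of sequences beginning with $\omega_1,\dots,\omega_{n-1}$. By (c),
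\begin{equation}\label{mass}
|u_\omega-u_{\omega'}|^t\ \ge\ \varepsilon_{k(n)}^t\prod_{i<n}(\lambda_{\omega_i}/C)^t\ \ge\ 2^{-n}\varepsilon_1^t\cdot2^{n-1}\mu(Q)\ =\ \tfrac12\varepsilon_1^t\,\mu(Q).
\end{equation}
Now let $U\subset\C$. If $\{\omega:u_\omega\in U\}$ has at most one element, it has measure zero. Otherwise, apply \eqref{mass} at the first place where two of its elements differ. This shows that the set lies in a cylinder of measure at most $2\varepsilon_1^{-t}(\diam U)^t$. Hence every countable cover $(U_i)$ of the points $u_\omega$ satisfies $\sum_i(\diam U_i)^t\ge\varepsilon_1^t/2$, and so $\dim I\ge t$.
\end{proof}

\section{Construction of Speiser functions}\label{con}

Let $s>0$, and let $\wp$ be the Weierstra{\ss} function with periods $2$ and $2is$. The lines $\re w\in\Z$ and $\im w\in s\Z$ form the \emph{grid}, which cuts the plane into open rectangles, the \emph{cells}. We recall the classical mapping properties of $\wp$. On the grid it is real or $\infty$, reflection in a grid line conjugates its values, and it maps each cell conformally onto the upper or the lower half-plane. It has no asymptotic values. Its critical points are the vertices of the grid, so its critical values form the set
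$$V=\{\,\wp(1),\ \wp(is),\ \wp(1+is),\ \infty\,\}\subset\R\cup\{\infty\}.$$

\subsection{Reflecting a staircase}

Let $H_1\le H_2\le\cdots$ be positive integer multiples of $s$, and let $\Gamma$ be the polygonal line through
$$0,\quad iH_1,\quad 1+iH_1,\quad 1+iH_2,\quad 2+iH_2,\quad 2+iH_3,\quad\dots$$
The part $\Omega$ of the first quadrant between the positive real axis and $\Gamma$ is called a \emph{staircase}. It is made up of the \emph{columns} $(m-1,m)\times(0,H_m)$, $m\ge1$, and its boundary lies in the grid.

Since $\Omega$ is a Jordan domain in $\hc$, there is a conformal map $\psi:\Omega\to\Hp$ which extends to a homeomorphism of the closures and fixes $0$ and $\infty$. As $\psi$ preserves orientation, it maps $[0,\infty)$ onto itself and $\Gamma$ onto $(-\infty,0]$. Put
\begin{equation}\label{defg}
g=\wp\circ\psi^{-1}\quad\text{on }\Hp\cup\R.
\end{equation}
Then $g(\R)\subset\R\cup\{\infty\}$. By the reflection principle, the rule $g(\bar z)=\overline{g(z)}$ extends $g$ to a meromorphic function in $\C$.

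\begin{proposition}\label{speiser}
The function $g$ is transcendental and has no asymptotic values. Its critical values lie in $V$, and $g(0)=\infty$.
\end{proposition}

\begin{proof}
The points $\psi(0)=0,\psi(2),\psi(4),\dots$ are poles of $g$. In particular, $g$ is transcendental.

Let $z\in\Hp\cup\R$, and suppose that $w=\psi^{-1}(z)$ is not a vertex of the grid. Then $\wp$ is univalent near $w$, and $\psi^{-1}$ is univalent near $z$. For real $z$ the latter holds after reflection, because $\partial\Omega$ is straight near $w$. So $z$ is not a critical point of $g$. By symmetry, all critical values of $g$ lie in $V$.

Suppose that $g\to v$ along a curve $\gamma$ tending to $\infty$. Along the folded curve $\gamma^*=\re\gamma+i|\im\gamma|$, the function $g$ accumulates only at $v$ and $\bar v$. By continuity it tends to one of them. Then $\wp$ has a limit along the curve $\psi^{-1}\circ\gamma^*$, which tends to $\infty$. This is impossible.
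\end{proof}

Our examples are
\begin{equation}\label{deff}
f_N(z)=\frac1{g(z^N)-a},\qquad a=\wp\Bigl(\frac{1+is}2\Bigr),\qquad N=1,2,\dots
\end{equation}
The substitution $z\mapsto z^N$ is borrowed from \cite{AC1}, where it is credited to Bergweiler. Since $g(0)\in V$, the singular values of $g_N(z)=g(z^N)$ lie in $V$ by (a). Since $a$ is not real, Proposition \ref{formula} applies to $g_N$ and $a$.

\medskip
\noindent\emph{The series over the poles.} For $b\in\C\setminus\R$ put
$$W_b=\{\,w\in\Omega:\ \wp(w)=b\text{ or }\wp(w)=\bar b\,\}.$$
This set has one point in each cell of $\Omega$, and these points arise from one another by reflections in grid lines. So they all have the same positive distance from the grid, and $|\wp'|$ is a positive constant on $W_b$. Each $w\in W_b$ gives exactly one $b$-point of $g$, namely $\psi(w)$ or $\overline{\psi(w)}$, and there are no others.

In particular, $W_a$ is the set of centres of the cells of $\Omega$. Let $\kappa$ be the value of $|\wp'|$ there. A point $w\in W_a$ gives $N$ solutions $z$ of $g_N(z)=a$, and these satisfy
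$$\bigl|z^2g_N'(z)\bigr|=N|z|^{N+1}\bigl|g'(z^N)\bigr|=N\kappa\,\frac{|\psi(w)|^{1+1/N}}{|\psi'(w)|}.$$
Therefore $f_N\in\Sp$ and
\begin{equation}\label{dimf}
\dim\I(f_N)=\inf\Biggl\{\,t>0:\ \sum_{w\in W_a}\biggl(\frac{|\psi'(w)|}{|\psi(w)|^{1+1/N}}\biggr)^{t}<\infty\,\Biggr\}.
\end{equation}

\subsection{Asymptotic behaviour of the conformal map}

Let $0<\theta<\pi/2$. We say that the staircase has \emph{angle} $\theta$ if the numbers $H_m-m\tan\theta$ are non-negative and bounded. Every such angle occurs: take the \emph{regular staircase} $H_m=ms$ with $s=\tan\theta$. Write $\Delta(w)=\dist(w,\partial\Omega)$.

\begin{lemma}\label{asym}
Let $\Omega$ have angle $\theta$, put $\beta=\pi/\theta$, and fix $b\in\C\setminus\R$. Then
\begin{alignat}{2}
\frac{w\psi'(w)}{\psi(w)}&=\beta+O\Bigl(\frac1{\Delta(w)}\Bigr)&\qquad&\text{for }w\in\Omega,\label{logder}\\
|\psi(w)|&\asymp|w|^\beta&&\text{for }w\in W_b.\label{size}
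\end{alignat}
\end{lemma}

\begin{proof}
There is $c>0$ such that $x\tan\theta\le y\le(x+c)\tan\theta$ for all $x+iy\in\Gamma$. We claim that
\begin{equation}\label{sandwich}
\beta\arg(w+c)\ \le\ \arg\psi(w)\ \le\ \beta\arg w\qquad\text{for }w\in\Omega,
\end{equation}
with all arguments taken in $[0,\pi]$. The three functions are bounded and harmonic. On the positive real axis they vanish. On $\Gamma\setminus\{0\}$ we have $\arg\psi(w)=\pi=\beta\theta$ and $\arg(w+c)\le\theta\le\arg w$. So \eqref{sandwich} follows from (d).

Put $h(w)=\log\psi(w)-\beta\log w$. Since $\re(1+c/w)\ge1$ in $\Omega$, \eqref{sandwich} gives
$$|\im h(w)|\le\beta\bigl(\arg w-\arg(w+c)\bigr)\le\beta\,|\im(1+c/w)|\le\beta c/|w| .$$
As $\Delta(w)\le|w|$, we have $|\im h|\le2\beta c/|w|$ in the disk $D(w,\Delta(w)/2)$. Hence, by (e),
\begin{equation}\label{hprime}
|h'(w)|\le\frac{8\beta c}{|w|\,\Delta(w)},
\end{equation}
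which is \eqref{logder}.

For \eqref{size} we show that $h$ is bounded on $W_b$. Let $\varepsilon$ be the distance from $W_b$ to the grid, and let $\ell$ be the ray $\{x+\frac i2x\tan\theta:x\ge\varepsilon\}$. Since $\Omega$ contains the sector $0<\arg w<\theta$, we have $\Delta(w)\asymp|w|$ on $\ell$. So $h'(w)=O(|w|^{-2})$ there, and $h$ is bounded on $\ell$.

Now join $w=x+iy\in W_b$ to $\ell$ by a vertical segment. Both endpoints lie in one column, at distance at least $\varepsilon\min\{1,\frac12\tan\theta\}$ from its boundary. The same is then true of the whole segment. By \eqref{hprime} we have $h'=O(1/x)$ on the segment, and its length is $O(x)$. Thus $h$ is bounded on $W_b$.
\end{proof}

\subsection{Order and equivalence}\label{extra}

This subsection is used only for Theorems \ref{double} and \ref{equiv}.

\begin{lemma}\label{order}
If $\Omega$ has angle $\theta$, then $f_N$ has order $2N\theta/\pi$.
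\end{lemma}

\begin{proof}
For $b\in\C\setminus\R$, the $b$-points of $g_N$ are simple. Their moduli are the numbers $|\psi(w)|^{1/N}$, $w\in W_b$, each repeated $N$ times. By \eqref{size}, their exponent of convergence is $2N/\beta$. Borel's theorem (see \cite{Nev}) says that this exponent equals the order for all but at most two values $b$. Finally, $f_N$ and $g_N$ have the same order.
\end{proof}

\begin{lemma}\label{qc}
The functions $f_1$ obtained from any two regular staircases are quasiconformally equivalent.
\end{lemma}

\begin{proof}
We mark the objects belonging to the second staircase with a tilde. The stretch $L(x+iy)=x+i(\tilde s/s)y$ maps the first period lattice onto the second and $\Omega$ onto $\tilde\Omega$. Recall that $\wp(w)=\wp(w')$ exactly when $w'\equiv\pm w$ modulo periods. Hence $\chi\circ\wp=\tilde\wp\circ L$ defines a homeomorphism $\chi$ of $\hc$. It is quasiconformal, since outside $V$ it is locally a composition of $L$ with conformal maps. It commutes with complex conjugation, and $\chi(a)=\tilde a$.

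The map $\Psi=\tilde\psi\circ L\circ\psi^{-1}$ extends by reflection to a quasiconformal homeomorphism of $\C$. By \eqref{defg} we have $\chi\circ g=\tilde g\circ\Psi$ in $\Hp$, and by symmetry in $\C$. With $T(z)=1/(z-a)$, the map $\Phi=\tilde T\circ\chi\circ T^{-1}$ fixes $\infty$ and satisfies $\Phi\circ f_1=\tilde f_1\circ\Psi$.
\end{proof}

\section{Hausdorff dimension of escaping sets}\label{dims}

We realise in turn the dimension $0$, the dimensions in $(0,2)$, and the dimension $2$. Together, the three cases prove Theorem \ref{main}.

\subsection{Escaping sets of zero dimension}\label{zero}

Take $s=1$ and $H_m=1$ for all $m$. Then $\Omega$ is a half-strip, and we may take $\psi(w)=\cosh(\pi w)-1$. In this case $g$ is of a classical type, which is also used in \cite{AC1,BC}; see \cite{Ere} and the references there. The centres of the cells of $\Omega$ are $w=x+i/2$ with $x=\frac12,\frac32,\dots$, and at these points
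$$\frac{|\psi'(w)|}{|\psi(w)|^2}=\frac{\pi}{\cosh\pi x}.$$
So the series in \eqref{dimf} with $N=1$ converges for all $t>0$, and $\dim\I(f_1)=0$.

\subsection{The general case}

\begin{theorem}\label{general}
If the staircase has angle $\theta$, then
$$\dim\I(f_N)=\frac{2N\theta}{N\theta+\pi}.$$
\end{theorem}

For $0<\theta<\pi/2$ and $N\ge1$, the product $N\theta$ takes every positive value. So Theorem \ref{general} gives every dimension in $(0,2)$.

\begin{proof}
By \eqref{size}, for $w\in W_a$ we have
$$\frac{|\psi'(w)|}{|\psi(w)|^{1+1/N}}\asymp\left|\frac{w\psi'(w)}{\psi(w)}\right|\cdot|w|^{-1-\beta/N}.$$
By \eqref{logder}, the first factor on the right is bounded on $W_a$, and it tends to $\beta$ as $w\to\infty$ in the sector $\theta/3\le\arg w\le2\theta/3$. The centres of the cells form a translate of a lattice. The sum of $|w|^{-q}$ over all centres converges exactly when $q>2$, and so does the sum over the centres in this sector. Hence the series in \eqref{dimf} converges exactly when $t(1+\beta/N)>2$. Since $\beta=\pi/\theta$, this is the assertion.
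\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
Put $p(z)=z^2$ and $f=p\circ f_N$. Then $f$ has only double poles, finitely many critical values, and the same order as $f_N$. If $f$ had a limit along a curve tending to $\infty$, then by continuity so would $f_N$, and $g$ would have an asymptotic value. So $f$ has no asymptotic values, and $f\in\Sp$.

As in \cite{BC}, we use $p$ as a semiconjugacy. From $f\circ p=p\circ f_{2N}$ we get $\I(f_{2N})=p^{-1}(\I(f))$. Hence $\dim\I(f)=\dim\I(f_{2N})$ by (b).

If $0<d<2$, put $\rho=d/(2-d)$ and choose $N$ and $\theta$ with $2N\theta/\pi=\rho$. By Lemma \ref{order} and Theorem \ref{general}, $f$ has order $\rho$ and $\dim\I(f)=2\rho/(1+\rho)=d$.

If $d=0$, take $N=1$ and the half-strip of Section \ref{zero}. There $|\psi(w)|\asymp|\psi'(w)|\asymp e^{\pi\re w}$ for large $w$. So $\dim\I(f_2)=0$ by \eqref{dimf}. The $b$-points of $g$ have exponent of convergence $0$ for all $b\in\C\setminus\R$, so the order is $0$ by Borel's theorem.
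\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
By Lemma \ref{qc}, the functions $f_1$ of the regular staircases lie in one equivalence class. By Theorem \ref{general}, the dimensions of their escaping sets fill the interval $(0,2/3)$.
\end{proof}

\subsection{Escaping sets of full dimension}

Here we replace \eqref{defg} by $g(z)=\wp(e^z)$. An example of this kind, suggested by Bergweiler, appears in \cite{AC1}, and it is treated by means of the series in \cite{BC}. Since $\wp(0)=\infty$, the singular values of $g$ lie in $V$ by (a). Also $g(0)=\wp(1)\ne a$. For each $w\in\frac{1+is}2+2\Z+2is\Z$, the principal value $z=\log w$ is an $a$-point of $g$, and
$$\bigl|z^2g'(z)\bigr|=\kappa\,|w|\,|\log w|^2 .$$
So the series \eqref{series} diverges for every $t<2$. By Proposition \ref{formula}, the escaping set of $1/(g-a)\in\Sp$ has dimension $2$. This completes the proof of Theorem \ref{main}.

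\begin{remark}\label{three}
Three singular values suffice in Theorem \ref{main}, as was first shown in \cite{BC}. To see this, take $s=1$ throughout and realise the angle $\theta$ by $H_m=\lceil m\tan\theta\rceil$. Then $\wp(iw)=-\wp(w)$, so that $V=\{0,\pm\wp(1),\infty\}$ and $\bar a=-a$. Let $G$ be one of the functions $g_N$ or $\wp(e^z)$ used above. The singular values of its square $G(z)^2$ lie in $\{0,\wp(1)^2,\infty\}$. This set contains $G(0)^2$ but not the negative number $a^2$. The $a^2$-points of the square are the $a$-points of $G$ and their conjugates, and its derivative has modulus $2|a||G'|$ at these points. So the series \eqref{series} changes only by a constant factor. Therefore $1/(G(z)^2-a^2)$ has at most three singular values, and its escaping set has the same dimension as that of $1/(G-a)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC1} M. Aspenberg and W. Cui, \emph{Hausdorff dimension of escaping sets of meromorphic functions}, Trans. Amer. Math. Soc. 374 (2021); arXiv:2004.11283.

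\bibitem{AC2} M. Aspenberg and W. Cui, \emph{Hausdorff dimension of escaping sets of meromorphic functions II}, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2011.08267.

\bibitem{BC} W. Bergweiler and W. Cui, \emph{The Hausdorff dimension of escaping sets of meromorphic functions in the Speiser class}, arXiv:2209.06270.

\bibitem{BK} W. Bergweiler and J. Kotus, \emph{On the Hausdorff dimension of the escaping set of certain meromorphic functions}, Trans. Amer. Math. Soc. 364 (2012), 5369--5394.

\bibitem{Ere} A. Eremenko, \emph{Transcendental meromorphic functions with three singular values}, Illinois J. Math. 48 (2004), 701--709.

\bibitem{Fal} K. Falconer, \emph{Fractal Geometry}, Wiley, 1990.

\bibitem{FS} Y. Fu and W. Su, \emph{Hausdorff dimension of escaping sets of transcendental entire functions in the Speiser class}, arXiv:2611.11385.

\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

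\bibitem{MU} V. Mayer and M. Urba\'nski, \emph{The exact value of Hausdorff dimension of escaping sets of class $\mathcal B$ meromorphic functions}, Geom. Funct. Anal. 32 (2022); arXiv:2103.02254.

\bibitem{McM} C. McMullen, \emph{Area and Hausdorff dimension of Julia sets of entire functions}, Trans. Amer. Math. Soc. 300 (1987), 329--342.

\bibitem{Nev} R. Nevanlinna, \emph{Analytic Functions}, Springer, 1970.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{RU} L. Rempe-Gillen and M. Urba\'nski, \emph{Non-autonomous conformal iterated function systems and Moran-set constructions}, Trans. Amer. Math. Soc. 368 (2016), 1979--2017.

\end{thebibliography}

\end{document}
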